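\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\MRG}{\mathcal{MRG}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\RSC}{\mathrm{RSC}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Complementary subsurfaces by double counting]{Equidistribution of complementary subsurfaces by double counting}
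\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arana-Herrera and Calderon proved that the rescaled spines of the complements of long simple closed multi-geodesics on a hyperbolic surface equidistribute to the Kontsevich measure, independently of the projective classes of the multi-geodesics. We give a short proof of this theorem in full generality. One inequality lets us replace the hyperbolic metric by a pants decomposition, and the limit is then found by counting pairs of multi-curves in two ways.
\end{abstract}

\maketitle

\thispagestyle{empty}

\tableofcontents

\section{Introduction}

Mirzakhani \cite{Mir08} proved that a closed hyperbolic surface of genus $g$ carries asymptotically a constant times $L^{6g-6}$ simple closed multi-geodesics of a fixed type and of length at most $L$. Arana-Herrera and Calderon \cite{AC25} determined what is typically left after cutting along one of them. The complement retracts onto a metric ribbon graph, its spine, and they showed that the rescaled spines are asymptotically distributed according to the Kontsevich measure. The distribution of the boundary lengths alone had been found by Mirzakhani \cite{Mir16} for pants decompositions, and by Liu \cite{Liu22} and Arana-Herrera \cite{Ara22} in general.

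The proof in \cite{AC25}, which is the only one we know of, controls how spines move under bi-Lipschitz deformations, averages the count over moduli space, and shows that certain weighted horoballs equidistribute by means of the earthquake flow. The Kontsevich measure enters through work of Mondello \cite{Mon09} and Do \cite{Do10} on the asymptotics of the Weil--Petersson form.

The proof given here needs none of these steps and takes place on the space of measured laminations. Besides standard surface topology and the expression of the Kontsevich measure in edge coordinates, it uses three classical facts about the Thurston measure: it is ergodic, almost every lamination is uniquely ergodic, and orbits of simple multi-curves equidistribute to it. No result of \cite{AC25} is used.

\subsection*{Statement of the main theorem.}
We state the case of a non-separating curve first. The general theorem, which covers all multi-curves and also records their position in the space of projective measured laminations, is Theorem \ref{theo:general}. All our arguments are carried out in that generality.

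Let $X$ be a closed, connected, oriented hyperbolic surface of genus $g\geq 2$. Write $\MRG_{g-1,2}(1,1)$ for the moduli space of metric ribbon graphs of genus $g-1$ with two labeled boundary components of length one, $\eta_{\mathrm{Kon}}$ for its Kontsevich measure, and $c_g$ for the mass of this measure. If $\alpha$ is a non-separating simple closed geodesic on $X$, then the spine of $X\setminus\alpha$, divided by the length $\ell_X(\alpha)$, is a point $\RSC_\alpha(X)$ of this space. Labeling the two sides of $\alpha$ amounts to orienting it, so each geodesic is counted with both orientations.

\begin{theorem}[{\cite[Theorem 1.1]{AC25}}]\label{theo:main}
Let $\cO_L$ be the set of oriented non-separating simple closed geodesics on $X$ of length at most $L$. Then, in the weak-$\star$ topology,
\[
\lim_{L\to\infty}\frac{1}{\#\cO_L}\sum_{\alpha\in\cO_L}\delta_{\RSC_\alpha(X)}=\frac{\eta_{\mathrm{Kon}}}{c_g}.
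\]
\end{theorem}

\subsection*{Main ideas of the proof.}
The spine of $X\setminus\alpha$ is dual to a weighted system of arcs. A fixed pants decomposition $P$ gives another such system, namely the arcs into which $\alpha$ cuts $P$. We first show that for typical $\alpha$ the two systems nearly agree after rescaling. Indeed, if $\alpha$ is close to a uniquely ergodic lamination, then so is every curve disjoint from $\alpha$, and on such curves $\ell_X$ is almost proportional to $i(P,\cdot)$. The only hyperbolic geometry required is that a curve is no longer in the spine than it is in $X$. This inequality bounds each edge of the spine from below, and the bounds must be sharp because the sum of the edge lengths is known.

The same comparison applies with a translate of $P$ in place of $X$. By ergodicity, the position of $\alpha$ and the shape of its complement are therefore independent in the limit, and the law of the shape can be computed on any one region of the space of measured laminations. We choose a fundamental domain for the Dehn twists about $P$. Counting there means counting pairs $(\alpha,P)$ up to mapping classes, which can equally well be done by fixing $\alpha$ and moving $P$. The second count gives Lebesgue measure in the arc weights times the volume of a torus of twists, and this is the measure in the theorem.

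Several of these ideas have been used before. The closest precedent is the work of Erlandsson and Souto \cite{ES24} on the lengths of the components of a multi-curve, which builds on \cite{ES22}. From it we take the use of unique ergodicity and the plan of showing that every limit is a product, whose unknown factor is then computed from one convenient length function. Their results concern length vectors rather than spines, and rely on the equidistribution of non-simple curves in the space of currents, which we do not need. The double count refines the symmetry that Arana-Herrera \cite{Ara19} used to count square-tiled surfaces. Independence statements for square-tiled surfaces, and the link between their counts and Kontsevich volumes, appear in work of Delecroix, Goujard, Zograf, and Zorich \cite{DGZZ16,DGZZ21}. Edge lengths are recovered from embedded pairs of pants in \cite{ABC20}. What we add is the one-sided comparison of \S\ref{sec:compare}, which makes these tools apply to spines.

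\subsection*{Organization of the paper.}
Definitions and quoted results are collected in \S\ref{sec:prelim}. The comparison of shapes is proved in \S\ref{sec:compare} and the double count in \S\ref{sec:pairs}. In \S\ref{sec:equid} we state and prove the general theorem.

\section{Laminations, arc systems, and ribbon graphs}\label{sec:prelim}

\subsection*{Outline of this section.}
We state the facts we need about the Thurston measure. We then describe ribbon graphs, the Kontsevich measure, and spines in the language of arc systems.

\subsection*{The Thurston measure.}
Fix a closed, connected, oriented surface $S$ of genus $g\geq2$ and put $d=6g-6$. Let $\Mod$ be its mapping class group, $\ML$ its space of measured laminations, and $\PML$ the compact space of projective classes $[\lambda]$. The intersection number $i(\cdot,\cdot)$ and the length function $\ell_X$ of a hyperbolic structure are continuous and homogeneous on $\ML$. A \emph{multi-curve} is a non-empty collection of disjoint, pairwise non-isotopic, essential simple closed curves, up to isotopy. We view it in $\ML$ by giving each component weight one; an \emph{integral} multi-curve may have any positive integer weights.

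The cone of non-negative weights on a maximal birecurrent train track embeds in $\ML$. Its interior maps to an open set, and its integer points correspond exactly to the integral multi-curves in the image \cite{PH92}. The \emph{Thurston measure} $\mu$ is the $\Mod$-invariant measure that in each such chart is Lebesgue measure, normalized so that the integer points have covolume one.

\begin{theorem}[{\cite[Theorem 1.3]{Mir08}}]\label{theo:mir}
For every multi-curve $\gamma$ there is a constant $\kappa_\gamma>0$ such that, in the weak-$\star$ topology on $\ML$,
\[
\lim_{L\to\infty}\frac1{L^{d}}\sum_{\alpha\in\Mod\cdot\gamma}\delta_{\alpha/L}=\kappa_\gamma\,\mu.
\]
\end{theorem}

Ordering and orienting the components of $\gamma$ multiplies the sum by a positive integer, so the theorem holds for such multi-curves too.

\begin{theorem}[{\cite{Mas85}}]\label{theo:ergodic}
The action of $\Mod$ on $(\ML,\mu)$ is ergodic.
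\end{theorem}

\begin{theorem}[{\cite{Mas82,Vee82}}]\label{theo:ue}
For $\mu$-almost every $\lambda$, the support of $\lambda$ crosses every essential simple closed curve and carries only one transverse measure up to scale.
\end{theorem}

We call such laminations \emph{generic}. The complementary regions of a generic $\lambda$ are ideal polygons, so $i(\lambda,\lambda')=0$ forces $\lambda'$ to be a multiple of $\lambda$.

We will often use that weak-$\star$ convergence extends to bounded, compactly supported Borel functions that are continuous almost everywhere for the limit measure.

\subsection*{Arc systems and ribbon graphs.}
From now on $\gamma=(\gamma_1,\dots,\gamma_k)$ is a fixed ordered, oriented multi-curve and $\cO=\Mod\cdot\gamma$. Let $\Sigma=S\setminus\gamma$ be the compact, possibly disconnected surface obtained by cutting along $\gamma$. Let $G$ be its mapping class group, where homeomorphisms and isotopies preserve each boundary component setwise. There is an exact sequence
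\begin{equation}\label{eq:exact}
1\to T_\gamma\to\Stab(\gamma)\to G\to1,
\end{equation}
where $T_\gamma\cong\ZZ^k$ is generated by the Dehn twists about the $\gamma_i$; see \cite[\S3.6]{FM12}.

A \emph{curve} in $\Sigma$ is a homotopically non-trivial simple closed curve, possibly a boundary component. An \emph{arc} is an essential simple proper arc, up to isotopies that may slide its endpoints. A \emph{weighted arc system} $w$ gives positive weights $w(a)$ to finitely many disjoint arcs and weight zero to all others. Set
\[
|w|=\sum_a w(a),\qquad i(w,c)=\sum_a w(a)\,i(a,c).
\]
If $c$ is a boundary component, $i(a,c)$ is the number of endpoints of $a$ on $c$. We call $w$ \emph{balanced} if, for each $i$, it has the same intersection number $L_i(w)$ with the two sides of $\gamma_i$. In that case
\begin{equation}\label{eq:total}
|w|=L_1(w)+\dots+L_k(w).
\end{equation}

A weighted arc system that cuts $\Sigma$ into disks is dual to a metric ribbon graph, with one edge of length $w(a)$ for each arc $a$. The space $\MRG(S\setminus\gamma;\Delta)$ of \cite[\S7]{AC25} consists of the balanced systems of this kind with $|w|=1$, modulo $G$.

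Trivalent graphs are dual to \emph{maximal} arc systems, those that cut $\Sigma$ into hexagons. For a maximal system $A$, let $V_A\subset\RR^A$ be the subspace defined by the balancing conditions, and put
\[
C_A=V_A\cap\RR_{>0}^A,\qquad \Delta_A=\{x\in C_A:|x|=1\}.
\]
The stabilizer $G_A$ of $A$ in $G$ is finite. The systems with $C_A\neq\emptyset$ form finitely many $G$-orbits; let $\cA$ be a set of representatives. The trivalent graphs then form the open subset
\[
M=\bigsqcup_{A\in\cA}\Delta_A/G_A\ \subset\ \MRG(S\setminus\gamma;\Delta).
\]
We write $\hM=M\cup\{\infty\}$ for its one-point compactification.

\subsection*{The Kontsevich measure.}
Consider metric ribbon graphs of genus $h$ with $b$ boundary components of lengths $\mathbf L$. On a trivalent cell with edge lengths $x_a$, the Kontsevich measures $\eta^{\mathbf L}_{\mathrm{Kon}}$ are characterized by
\begin{equation}\label{eq:kon}
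d\eta_{\mathrm{Kon}}^{\mathbf L}\,dL_1\cdots dL_b=K_{h,b}\prod_a dx_a,
\end{equation}
where $K_{h,b}$ is a power of two that does not depend on the cell \cite[Appendix C]{Kon92}, \cite{CMS11}. In moduli space each cell is weighted by the inverse order of its automorphism group. Graphs that are not trivalent have no mass, except for a pair of pants in which one boundary length is the sum of the other two.

The \emph{fibered Kontsevich measure} of \cite[\S7]{AC25} is defined, up to a constant factor, as follows. Take the product of the Kontsevich measures of the components of $\Sigma$, with both sides of $\gamma_i$ of length $L_i$, and integrate it against $L_1\cdots L_k\,dL_1\cdots dL_k$. Give a set $E\subset\MRG(S\setminus\gamma;\Delta)$ the resulting mass of $\{tx:x\in E,\ 0<t\leq1\}$. We denote by $\eta_\gamma$ this measure normalized to have mass one. The exceptional pairs of pants occur for a null set of length vectors, so $\eta_\gamma(M)=1$.

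Let $dx$ be the Lebesgue measure on $V_A$ for which $V_A\cap\ZZ^A$ has covolume one. The next lemma rests on a parity computation familiar from lattice point counts such as \cite{Nor10}.

\begin{lemma}\label{lem:kon}
There is a constant $K>0$ such that, for every bounded Borel function $f$ on $M$,
\[
\sum_{A\in\cA}\frac1{|G_A|}\int_{\{x\in C_A:\,|x|\leq1\}}f\Big(\frac{x}{|x|}\Big)L_1(x)\cdots L_k(x)\,dx=K\int f\,d\eta_\gamma.
\]
\end{lemma}

\begin{proof}
Let $\partial\colon\RR^A\to\RR^{2k}$ send an arc with endpoints on the boundary components $u,v$ to $e_u+e_v$. We claim that $\partial\ZZ^A$ is the lattice $\Lambda$ of integer vectors with even sum over each component of $\Sigma$. It is clearly contained in $\Lambda$. Conversely, every $u$ contains a side of some hexagon. If the arcs of this hexagon are $a,a',a''$, with the side lying between $a$ and $a'$, then $\partial(a+a'-a'')=2e_u$. Any two boundary components of the same component of $\Sigma$ are linked by a chain of arcs, and the claim follows.

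Since $\Lambda$ does not depend on $A$, formula \eqref{eq:kon} says that the product Kontsevich measure on a fiber of $\partial$ is, up to a factor independent of $A$, Lebesgue measure normalized by $\ZZ^A\cap\ker\partial$. Moreover, $\partial$ maps $V_A\cap\ZZ^A$ onto the lattice of balanced vectors in $\Lambda$, with kernel $\ZZ^A\cap\ker\partial$. So $dx$ is the product of the fiber measure and $dL_1\cdots dL_k$, again up to a factor independent of $A$. The lemma is now the definition of $\eta_\gamma$.
\end{proof}

\subsection*{Spines.}
Let $X$ be a hyperbolic structure on $S$ and cut it along the geodesic representative of $\alpha\in\cO$. The \emph{spine} of $X\setminus\alpha$ is the graph of points with at least two shortest paths to the boundary; see \cite{Luo07,Mon09}. The two shortest paths from an interior point of an edge form an arc $a$ dual to that edge. As the point runs over the edge, these arcs sweep out a \emph{strip}, which is symmetric under reflection in the edge. The strips are disjoint and their closures cover $X\setminus\alpha$.

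Each strip meets the boundary in two segments of equal length, and this length is the weight of $a$. We obtain a balanced weighted arc system $w_X(\alpha)$ on $S\setminus\alpha$ with $|w_X(\alpha)|=\ell_X(\alpha)$. By definition, $\RSC_\alpha(X)\in\MRG(S\setminus\gamma;\Delta)$ is the class of $\phi^{-1}w_X(\alpha)/\ell_X(\alpha)$, for any $\phi\in\Mod$ with $\phi\gamma=\alpha$.

\section{Comparison of shapes}\label{sec:compare}

\subsection*{Outline of this section.}
We isolate two properties shared by spines and by the arcs of a multi-curve. We then show that they determine the asymptotic shape of the complement of a typical $\alpha\in\cO$; see Proposition \ref{prop:compare}.

\subsection*{Gauges.}
The following notion lets us treat both examples at once.

\begin{definition}
A \emph{gauge} $\sigma$ consists of a continuous homogeneous function $\ell_\sigma\colon\ML\to\RR_{\geq0}$, positive on generic laminations, and a balanced weighted arc system $w_\sigma(\alpha)$ on $S\setminus\alpha$ for each $\alpha\in\cO$, such that $|w_\sigma(\alpha)|=\ell_\sigma(\alpha)$ and
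\begin{equation}\label{eq:gauge}
i(w_\sigma(\alpha),c)\leq\ell_\sigma(c)\quad\text{for every curve $c$ in $S\setminus\alpha$.}
\end{equation}
If $w_\sigma(\alpha)$ is maximal, the \emph{shape} $\sh_\sigma(\alpha)\in M$ is the class of $\phi^{-1}w_\sigma(\alpha)/\ell_\sigma(\alpha)$, where $\phi\gamma=\alpha$. Otherwise we set $\sh_\sigma(\alpha)=\infty\in\hM$.
\end{definition}

For a multi-curve $\beta$, put $\ell_\beta=i(\beta,\cdot)$. Place $\beta$ in minimal position with $\alpha$ and let $w_\beta(\alpha)$ be the system of arcs into which $\alpha$ cuts $\beta$, weighted by multiplicity. Components of $\beta$ that miss $\alpha$ are discarded.

\begin{lemma}\label{lem:gauges}
Every hyperbolic structure $X$ and every multi-curve $\beta$ is a gauge. If $w_\beta(\alpha)$ is maximal, then \eqref{eq:gauge} is an equality for $\sigma=\beta$.
\end{lemma}

\begin{proof}
Consider the strip of an arc $a$ of $w_X(\alpha)$. On each half of it the metric is $dr^2+\cosh^2(r)\,dt^2$, where $r$ is the distance to the boundary and $t$ is arclength along the boundary. By symmetry, $t$ defines a function on the whole strip. It is $1$-Lipschitz along paths, its range is an interval whose length is the weight of $a$, and its level sets represent $a$. The geodesic representative of $c$ meets each level set at least $i(a,c)$ times, so its length inside the strip is at least $i(a,c)$ times the weight of $a$. Summing over the strips gives \eqref{eq:gauge}.

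For $\beta$, realize $\alpha$, $\beta$, and $c$ by geodesics, so that there are no bigons. Then $i(w_\beta(\alpha),c)$ counts the crossings of $c$ with the components of $\beta$ that were not discarded. If $w_\beta(\alpha)$ is maximal, it meets every curve in $S\setminus\alpha$, so no component was discarded. Finally, the number of arcs is $i(\beta,\alpha)$.
\end{proof}

The goal of this section is the following statement.

\begin{proposition}\label{prop:compare}
Let $\beta$ be a multi-curve and $\sigma$ a gauge. Suppose that $\alpha_n\in\cO$ converge projectively to a generic lamination and that $\sh_\beta(\alpha_n)$ converges to a point of $M$. Then $\sh_\sigma(\alpha_n)$ converges to the same point.
\end{proposition}

\subsection*{Upper bounds determine the weights.}
One cannot change a trivalent metric ribbon graph, keeping its total length, without making some curve longer. We need this in the following form.

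\begin{lemma}\label{lem:rigid}
Let $x\in\Delta_A$, and let $y_n$ be balanced weighted arc systems on $\Sigma$ with $|y_n|=1$. Suppose that
\[
\limsup_{n\to\infty}i(y_n,c)\leq i(x,c)\quad\text{for every curve $c$ in $\Sigma$.}
\]
Then $y_n\in\Delta_A$ for all large $n$, and $y_n\to x$.
\end{lemma}

\begin{proof}
We have $\limsup L_i(y_n)\leq L_i(x)$ for each $i$. By \eqref{eq:total}, the $L_i(y_n)$ and the $L_i(x)$ both add up to one, so $L_i(y_n)\to L_i(x)$.

Fix $a\in A$. A regular neighborhood of the union of $a$ and the boundary components it touches is a pair of pants $Q$. Number its boundary curves $c_1,c_2,c_3$ so that $a$ joins $c_1$ either to $c_2$ or to itself. Let $y$ be any weighted arc system, placed in minimal position with $\partial Q$, and put $m_j=i(y,c_j)$. Then $y\cap Q$ is a weighted system of essential arcs in $Q$ with boundary weights $m_1,m_2,m_3$. The weight of $a$ in this system is $y(a)$. Indeed, a piece isotopic to $a$ has both ends on $\partial\Sigma$ and so is a whole arc of $y$. Conversely, an arc of $y$ isotopic to $a$ misses $\partial Q\setminus\partial\Sigma$ and so lies in $Q$.

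An arc system in a pair of pants is determined by its boundary weights. If the $m_j$ satisfy the triangle inequalities, the arc from $c_1$ to $c_2$ has weight $(m_1+m_2-m_3)/2$, and symmetrically. If instead, say, $m_1>m_2+m_3$, then the arcs from $c_1$ to $c_2$, $c_3$, and $c_1$ have weights $m_2$, $m_3$, and $(m_1-m_2-m_3)/2$. Hence
\[
y(a)=\begin{cases}
\max\{0,\min\{m_1,\,m_2,\,\tfrac12(m_1+m_2-m_3)\}\}&\text{if $a$ joins $c_1$ to $c_2$,}\\[2pt]
\max\{0,\tfrac12(m_1-m_2-m_3)\}&\text{if $a$ joins $c_1$ to itself.}
\end{cases}
\]
Both expressions are continuous, and they are non-increasing in each $m_j$ for which $a$ does not touch $c_j$. The curves that $a$ does touch are boundary components of $\Sigma$, and for these we have shown that $i(y_n,c_j)\to i(x,c_j)$. Therefore
\[
\liminf_{n\to\infty}y_n(a)\geq x(a)>0\quad\text{for every }a\in A.
\]
For large $n$ the system $y_n$ thus contains all arcs of $A$, and no others since $A$ is maximal. As $|y_n|=|x|$, the inequalities force $y_n(a)\to x(a)$ for every $a\in A$.
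\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $[\lambda]$ be the limit of $[\alpha_n]$. For large $n$ we can choose $\phi_n\in\Mod$ with $\phi_n\gamma=\alpha_n$ so that the systems
\[
x_n=\phi_n^{-1}w_\beta(\alpha_n)/\ell_\beta(\alpha_n)
\]
lie in a single $\Delta_A$ and converge to some $x\in\Delta_A$. Put $y_n=\phi_n^{-1}w_\sigma(\alpha_n)/\ell_\sigma(\alpha_n)$, which is defined for large $n$ because $\ell_\sigma(\lambda)>0$.

Let $c$ be a curve in $\Sigma$. Since $i(\phi_nc,\alpha_n)=0$, every accumulation point of $[\phi_nc]$ in $\PML$ has zero intersection with $\lambda$. As $\lambda$ is generic, $[\phi_nc]\to[\lambda]$. The ratio $\rho=\ell_\sigma/\ell_\beta$ is a positive continuous function near $[\lambda]$ in $\PML$. By \eqref{eq:gauge} and the equality case in Lemma \ref{lem:gauges},
\[
i(y_n,c)\leq\frac{\ell_\sigma(\phi_nc)}{\ell_\sigma(\alpha_n)}
=\frac{\rho(\phi_nc)}{\rho(\alpha_n)}\cdot\frac{\ell_\beta(\phi_nc)}{\ell_\beta(\alpha_n)}
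=\frac{\rho(\phi_nc)}{\rho(\alpha_n)}\cdot i(x_n,c)\longrightarrow i(x,c).
\]
Lemma \ref{lem:rigid} now shows that $y_n\to x$ in $\Delta_A$.
\end{proof}

\section{Counting pairs of multi-curves}\label{sec:pairs}

\subsection*{Outline of this section.}
Fix a pants decomposition $P$ of $S$. After recalling twist coordinates, we use a double count to find the distribution of $\sh_P$ over one region of $\ML$. The result is the following.

\begin{proposition}\label{prop:pairs}
There are a relatively compact Borel set $D\subset\ML$ with $\mu(\partial D)=0$ and a constant $K'>0$ such that, for every continuous function $f$ on $\hM$,
\[
\lim_{L\to\infty}\frac1{L^d}\sum_{\alpha\in\cO,\ \alpha/L\in D}f(\sh_P(\alpha))=K'\int f\,d\eta_\gamma.
\]
\end{proposition}

\subsection*{Twist coordinates.}
We apply the construction of Dehn--Thurston coordinates \cite{PH92} to $\gamma$. Let $A$ be a maximal arc system on $\Sigma$ with $C_A\neq\emptyset$. On each side of each $\gamma_i$, merge the ends of the arcs of $A$ into one branch, and let this branch join $\gamma_i$ by turning left. Every hexagon becomes a triangle whose sides each run along one arc of $A$, so the result is a maximal train track. It is recurrent because $C_A\neq\emptyset$. It is transversely recurrent because weight one on the arcs and small weights on the other branches form a positive tangential measure.

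A non-negative weight system on this track consists of a vector $x\in\overline{C_A}$ together with weights $t_i$ and $t_i+L_i(x)$ on the two branches of each $\gamma_i$. We obtain a chart
\[
\lambda_A\colon\overline{C_A}\times\RR_{\geq0}^k\to\ML
\]
in which $\mu=dx\,dt$.

Let $x\in C_A$ be integral. The integral multi-curves $\beta$ with $w_\beta(\gamma)=x$ are obtained by taking $x(a)$ copies of each arc $a$ and joining the $L_i(x)$ strands on the two sides of $\gamma_i$ with a shift $t_i\in\ZZ$. The Dehn twist about $\gamma_i$, in the appropriate direction, adds $L_i(x)$ to $t_i$. When all $t_i\geq0$ the multi-curve is $\lambda_A(x,t)$. Distinct shifts give distinct multi-curves, since twisting moves any two of them into the chart. Put
\[
D_A=\{\lambda_A(x,t):x\in C_A,\ |x|\leq1,\ 0\leq t_i<L_i(x)\text{ for all }i\}.
\]
This set is bounded and convex in the chart, so it is relatively compact and has null boundary. For every multi-curve $\beta$ and every $L>0$ we have shown that
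\begin{equation}\label{eq:domain}
\#\{h\in T_\gamma:h\beta\in LD_A\}=
\begin{cases}1&\text{if $w_\beta(\gamma)\in C_A$ and $i(\beta,\gamma)\leq L$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Now make the same construction with $P$ in place of $\gamma$. A pair of pants has just four maximal arc systems, so $S\setminus P$ has finitely many. Let $D$ be the union of the corresponding sets. It is relatively compact and has null boundary, and for every multi-curve $\alpha$,
\begin{equation}\label{eq:domainP}
\#\{h\in T_P:h\alpha\in LD\}=
\begin{cases}1&\text{if $w_\alpha(P)$ is maximal and $i(\alpha,P)\leq L$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The twist group $T_P$ has finite index $N$ in $\Stab(P)$.

\subsection*{The double count.}
For multi-curves $\alpha$ and $\beta$ in minimal position, $w_\beta(\alpha)$ is maximal exactly when every complementary region of $\alpha\cup\beta$ is a quadrilateral or a hexagon. This condition is symmetric, so
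\begin{equation}\label{eq:sym}
w_\beta(\alpha)\text{ is maximal}\iff w_\alpha(\beta)\text{ is maximal.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
For $A\in\cA$ consider the set
\[
Z_A=\{\phi\in\Mod:\phi\gamma\in LD,\ \phi^{-1}P\in LD_A\}.
\]

First fix $\alpha\in\cO$ lying in $LD$. By \eqref{eq:domainP} and \eqref{eq:sym}, the system $w_P(\alpha)$ is maximal and $i(\alpha,P)\leq L$. The classes $\phi$ with $\phi\gamma=\alpha$ form a coset of $\Stab(\gamma)$. By \eqref{eq:exact} and \eqref{eq:domain}, exactly $|G_A|$ of them lie in $Z_A$ if $\sh_P(\alpha)\in\Delta_A/G_A$, and none do otherwise.

Next fix $\beta\in\Mod\cdot P$ lying in $LD_A$. By \eqref{eq:domain} and \eqref{eq:sym}, the system $w_\gamma(\beta)$ is maximal and $i(\gamma,\beta)\leq L$. The classes $\phi$ with $\phi^{-1}P=\beta$ form a coset of $\Stab(P)$. By \eqref{eq:domainP}, exactly $N$ of them lie in $Z_A$.

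We have $\sh_P(\phi\gamma)=\sh_{\phi^{-1}P}(\gamma)$. Summing $f(\sh_P(\phi\gamma))/|G_A|$ over $\phi\in Z_A$ and $A\in\cA$ in these two ways gives the identity
\[
\sum_{\substack{\alpha\in\cO\\ \alpha/L\in D}}f(\sh_P(\alpha))
=N\sum_{A\in\cA}\frac1{|G_A|}\sum_{\substack{\beta\in\Mod\cdot P\\ \beta/L\in D_A}}f(\sh_\beta(\gamma)).
\]
If $\beta/L=\lambda_A(x,t)\in D_A$, then $\sh_\beta(\gamma)$ is the class of $x/|x|$. The function equal to $f(x/|x|)$ on $D_A$ and to zero elsewhere is bounded, compactly supported, and continuous $\mu$-almost everywhere. By Theorem \ref{theo:mir} for $P$, the right-hand side divided by $L^d$ converges to
\[
N\kappa_P\sum_{A\in\cA}\frac1{|G_A|}\int_{D_A}f\Big(\frac x{|x|}\Big)\,dx\,dt.
\]
Integrating in $t$ produces the factor $L_1(x)\cdots L_k(x)$. Lemma \ref{lem:kon} then gives the proposition with $K'=N\kappa_PK$.
\end{proof}

\section{Equidistribution of complementary subsurfaces}\label{sec:equid}

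\subsection*{Outline of this section.}
We state the general theorem and derive it from Propositions \ref{prop:compare} and \ref{prop:pairs} by means of ergodicity.

\subsection*{Simultaneous equidistribution.}
For a hyperbolic structure $X$ on $S$, let $s(X,\gamma,L)$ be the number of $\alpha\in\cO$ with $\ell_X(\alpha)\leq L$, counted as ordered, oriented multi-curves. Define a probability measure on $\PML$ by
\[
\mu_X(E)=\frac{\mu\{\lambda:\ell_X(\lambda)\leq1,\ [\lambda]\in E\}}{\mu\{\lambda:\ell_X(\lambda)\leq1\}}.
\]
The following is the strongest form of the theorem in \cite[\S7]{AC25}, with both sides normalized to have mass one.

\begin{theorem}\label{theo:general}
For every ordered, oriented multi-curve $\gamma$ and every hyperbolic structure $X$ on $S$,
\[
\lim_{L\to\infty}\frac1{s(X,\gamma,L)}\sum_{\substack{\alpha\in\Mod\cdot\gamma\\ \ell_X(\alpha)\leq L}}\delta_{[\alpha]}\otimes\delta_{\RSC_\alpha(X)}=\mu_X\otimes\eta_\gamma.
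\]
The limit holds against all bounded continuous functions on $\PML\times\MRG(S\setminus\gamma;\Delta)$.
\end{theorem}

For a gauge $\sigma$, consider the measures on $\ML\times\hM$ given by
\[
\xi_\sigma^L=\frac1{L^d}\sum_{\alpha\in\cO}\delta_{(\alpha/L,\ \sh_\sigma(\alpha))}.
\]
Theorem \ref{theo:general} will follow from the case $\sigma=X$ of the next result.

\begin{proposition}\label{prop:limit}
For every gauge $\sigma$, the measures $\xi^L_\sigma$ converge in the weak-$\star$ topology to $\kappa_\gamma\,\mu\otimes\eta_\gamma$ as $L\to\infty$.
\end{proposition}

\subsection*{Limit measures.}
By Theorem \ref{theo:mir}, the projections of the $\xi_\sigma^L$ to $\ML$ converge to $\kappa_\gamma\mu$. Since $\hM$ is compact, every sequence $L_n\to\infty$ has a subsequence along which $\xi_\sigma^{L_n}$ converges, and every limit projects to $\kappa_\gamma\mu$. For a measure $\xi$ on $\ML\times\hM$, write $\xi^\circ$ for its restriction to $\ML\times M$.

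\begin{lemma}\label{lem:dominate}
If $L_n\to\infty$, $\xi_P^{L_n}\to\xi$, and $\xi_\sigma^{L_n}\to\xi'$, then $\xi'\geq\xi^\circ$.
\end{lemma}

\begin{proof}
After passing to a subsequence, the measures
\[
\frac1{L_n^d}\sum_{\alpha\in\cO}\delta_{(\alpha/L_n,\ \sh_P(\alpha),\ \sh_\sigma(\alpha))}
\]
converge to a measure $\omega$ on $\ML\times\hM\times\hM$ that projects to $\xi$ and to $\xi'$. Each point $(\lambda,x,x')$ in the support of $\omega$ is a limit of atoms of these measures. If $\lambda$ is generic and $x\in M$, Proposition \ref{prop:compare} therefore gives $x'=x$. By Theorem \ref{theo:ue}, $\lambda$ is generic $\omega$-almost everywhere. So both projections of the restriction of $\omega$ to $\{x\in M\}$ equal $\xi^\circ$, and the second is at most $\xi'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Take any sequence $L_n\to\infty$ along which $\xi_P^{L_n}\to\xi$ and $\xi_\sigma^{L_n}\to\xi'$. It suffices to show that $\xi'=\kappa_\gamma\,\mu\otimes\eta_\gamma$.

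Let $\Mod$ act on the first factor of $\ML\times\hM$. For $\psi\in\Mod$ we have $\sh_{\psi P}(\psi\alpha)=\sh_P(\alpha)$, and so $\psi_*\xi_P^L=\xi^L_{\psi P}$. Lemma \ref{lem:dominate} for the gauge $\psi P$ gives $\psi_*\xi^\circ\geq\xi^\circ$. The same holds for $\psi^{-1}$, so $\xi^\circ$ is invariant.

For a Borel set $E\subset M$, the measure $\xi(\,\cdot\times E)$ on $\ML$ is thus invariant and at most $\kappa_\gamma\mu$. By Theorem \ref{theo:ergodic} it is a multiple of $\mu$. Taking complements, the same is true for $E=\{\infty\}$. Hence $\xi=\kappa_\gamma\,\mu\otimes\eta$ for some probability measure $\eta$ on $\hM$.

Let $f$ be continuous on $\hM$. Integrating $\mathbf 1_D\otimes f$ against $\xi_P^{L_n}$ and applying Proposition \ref{prop:pairs}, we find
\[
\kappa_\gamma\,\mu(D)\int f\,d\eta=K'\int f\,d\eta_\gamma.
\]
The choice $f=1$ gives $\kappa_\gamma\,\mu(D)=K'>0$, and therefore $\eta=\eta_\gamma$.

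In particular $\xi=\xi^\circ$, so $\xi'\geq\xi$ by Lemma \ref{lem:dominate}. These two measures have the same locally finite projection to $\ML$, so they are equal.
\end{proof}

\subsection*{Conclusion.}
It remains to restrict to multi-curves of length at most $L$.

\begin{proof}[Proof of Theorem \ref{theo:general}]
The set $B=\{\lambda:\ell_X(\lambda)\leq1\}$ is compact, and its boundary is null by homogeneity. Theorem \ref{theo:mir} gives $s(X,\gamma,L)/L^d\to\kappa_\gamma\mu(B)$.

We apply Proposition \ref{prop:limit} with $\sigma=X$. The compact set $B\times\{\infty\}$ is null for the limit measure, so $\RSC_\alpha(X)=\sh_X(\alpha)\in M$ for all but $o(L^d)$ of the multi-curves being counted. Given a bounded continuous function $F$ on $\PML\times\MRG(S\setminus\gamma;\Delta)$, consider the function equal to $F([\lambda],x)$ on $(B\setminus\{0\})\times M$ and to zero elsewhere on $\ML\times\hM$. It is bounded, compactly supported, and continuous almost everywhere for $\mu\otimes\eta_\gamma$. Consequently
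\[
\lim_{L\to\infty}\frac1{L^d}\sum_{\substack{\alpha\in\cO\\ \ell_X(\alpha)\leq L}}F([\alpha],\RSC_\alpha(X))=\kappa_\gamma\,\mu(B)\int F\,d(\mu_X\otimes\eta_\gamma).
\]
Dividing by $s(X,\gamma,L)/L^d$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The oriented non-separating curves form one orbit $\Mod\cdot\gamma$, and $\MRG(S\setminus\gamma;\Delta)=\MRG_{g-1,2}(1,1)$. By \eqref{eq:kon}, scaling by $t$ multiplies the Kontsevich measure by $t^{6g-8}$. The cone over a set $E$ therefore has mass $\eta_{\mathrm{Kon}}(E)\int_0^1t^{6g-7}\,dt$, and so $\eta_\gamma=\eta_{\mathrm{Kon}}/c_g$. Now project Theorem \ref{theo:general} to the second factor.
\end{proof}

\begin{remark}
The argument also yields the companion theorem of \cite{AC23}. Let $X$ be a Riemann surface structure on $S$, and let $q$ be the Jenkins--Strebel differential with cylinders of height one around the components of $\alpha$. The area of $q$ and the total length of its critical graph both equal the extremal length $\Ext_X(\alpha)$. Put $\ell_\sigma=\sqrt{\Ext_X}$, which is continuous and positive on $\ML\setminus\{0\}$ \cite{Ker80}, and let $w_\sigma(\alpha)$ be dual to the critical graph divided by $\ell_\sigma(\alpha)$. A reduced loop in the critical graph is a flat geodesic. If it represents $c$, its length is at most $\ell_\sigma(\alpha)\ell_\sigma(c)$ by the definition of extremal length. This is \eqref{eq:gauge}, so $\sigma$ is a gauge, and Theorem \ref{theo:general} holds with $\ell_\sigma$ in place of $\ell_X$ and critical graphs in place of spines.
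\end{remark}

\end{document}
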